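\documentclass[english]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}

\title{A short proof of the Bartzos--Emiris--Vidunas bounds\\
on embeddings of minimally rigid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimally rigid graph $G=(V,E)$ with generic edge lengths has finitely many embeddings in $\CC^d$, or on the sphere $S^d$, up to rigid motions.
Bartzos, Emiris and Vidunas bounded their number by $O((2\alpha_d)^{|V|})$ for explicit constants $\alpha_d$, with $2\alpha_2\approx3.7764$ and $2\alpha_3\approx6.8399$.
They counted orientations with prescribed outdegrees by eliminating vertices and paths in an order that preserves connectivity.

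We prove the same bounds, with their leading constants, by one short induction that treats all dimensions at once.
The inequality is normalized so that it is multiplicative at cut-vertices, after which there is no order to construct and no path to eliminate.
As a separate supplement, H\"older's inequality gives a smaller power basis for every $d\ge3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Rigidity theory asks how far the edge lengths of a graph determine the positions of its vertices.
Fix $d\ge2$, write $\langle x,y\rangle=\sum_i x_iy_i$, and let $X$ be either $\CC^d$ or the sphere $S^d=\{x\in\CC^{d+1}:\langle x,x\rangle=1\}$.
An \emph{embedding} of a simple graph $G=(V,E)$ places each vertex $v$ at a point $x_v\in X$, and gives the edge $uv$ the squared length $\ell_{uv}=\langle x_u-x_v,x_u-x_v\rangle$.
The graph is \emph{rigid} if a generic embedding shares its edge lengths with only finitely many others, up to rigid motions.
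It is \emph{minimally rigid} if, in addition, no edge can be deleted without losing rigidity.
For $d=2$ and $d=3$ one speaks of \emph{Laman} and \emph{Geiringer graphs}.

Throughout, $G$ is minimally rigid and $|V|>d$.
Then $G$ is connected and satisfies \emph{Maxwell's condition}~\cite{Maxwell}: a subgraph with $s\ge d$ vertices has at most $ds-\binom{d+1}{2}$ edges, with equality for $G$ itself.
We write $c(G)$ for the number of embeddings with given algebraically independent $\ell_{uv}$, up to rigid motions.
As in~\cite{BEV}, mirror images count as different, so a triangle has two embeddings in the plane.
Every bound below holds for both choices of $X$, and hence for real embeddings too.

B\'ezout's theorem gives $c(G)=O(2^{d|V|})$, and the determinantal bound of Borcea and Streinu~\cite{Borcea} has the same exponential rate.
Bartzos, Emiris and Schicho~\cite{BES} reduced the problem to counting orientations with prescribed outdegrees.
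They obtained the power basis $2\binom{2d}{d}^{1/2}$, which is below $2^d$ for $d\ge5$.
Bartzos, Emiris and Vidunas~\cite{BEV} then went below $2^d$ in every dimension, and theirs is the theorem we reprove.
Later, Bartzos, Emiris and Tzamos~\cite{BET} lowered the basis again with a more elaborate elimination process.\footnote{The basis $(2\binom{2d}{d})^{1/2}$ of~\cite{BET} is quoted from memory, for comparison only. No proof here depends on it.}
Table~\ref{tab:bounds} compares these results.

\begin{table}[htp]
\centering
\caption{Power bases of upper bounds on $c(G)$, rounded.\label{tab:bounds}}
\smallskip
\begin{tabular}{l|lllllll}\hline
$d$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
B\'ezout & 4 & 8 & 16 & 32 & 64 & 128 & 256\\
\cite{BEV} and Theorem~\ref{thm:main} & 3.7764 & 6.8399 & 12.686 & 23.899 & 45.533 & 87.469 & 168.90\\
\cite{BET} & 3.4641 & 6.3246 & 11.832 & 22.450 & 42.988 & 82.849 & 160.44\\
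Theorem~\ref{thm:holder} & 4 & 6.7906 & 12 & 21.730 & 40 & 74.503 & 140\\ \hline
\end{tabular}
\end{table}

Such orientations have also been counted for their own sake.
Schrijver~\cite{Schrijver} and Las Vergnas~\cite{LV} bounded the number of Eulerian orientations, the latter by exploiting connectivity and girth in regular graphs.
Felsner and Zickfeld~\cite{Felsner} treated planar maps.

\paragraph{Our contribution.}
We give a short proof of the main result of~\cite{BEV}, namely its Theorems~3 and~5, and of the orientation bounds behind it, its Theorems~2 and~4.
Remark~\ref{rem:statement} corrects a misprinted exponent and the range of $|V|$ in the original statement.

The induction in~\cite{BEV} may only delete vertices whose removal leaves the graph connected.
It is therefore sometimes forced to delete a vertex of degree two, where the induction step fails.
The repair needs a second kind of step for paths, a block-cut tree argument that some step is always available, and a two-variable optimization to reconcile the steps.

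We prove instead a slightly stronger inequality, whose right-hand side is multiplicative when two graphs are glued at a vertex.
A graph with a cut-vertex is then simply split in two.
In a graph without one, any vertex of degree at least three may be deleted.
Only a vertex, an edge and a cycle remain as base cases, so a vertex of degree two is never deleted.
The numerical work reduces to the fact that the running means of a nondecreasing sequence are nondecreasing.

The reduction to orientations is from~\cite{BES}.
The constants, the deletion of a vertex at a binomial cost, and the final edge count are from~\cite{BEV}.
Splitting at cut-vertices is a standard device, used for Eulerian orientations in~\cite{BS}, for example.
What we add is the normalization that lets it replace the elimination process, together with the short proof of Lemma~\ref{lem:binom}.

\paragraph{Organization.}
Section~\ref{sec:mbez} recalls, with proof, the passage from embeddings to orientations.
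Section~\ref{sec:main} contains the new proof.
Section~\ref{sec:higher}, which that proof does not use, lowers the basis for $d\ge3$.
Section~\ref{sec:conc} closes with two questions.

\section{From embeddings to edge orientations}\label{sec:mbez}

For a graph $H$ and an integer function $f$ on its vertices, an \emph{$f$-orientation} is an orientation in which every vertex $v$ has outdegree $f(v)$.
Their number $N(H,f)$ is the coefficient of $\prod_v y_v^{f(v)}$ in $\prod_{uv\in E(H)}(y_u+y_v)$.

The next theorem is quoted without proof in~\cite{BEV}.
We include the argument for completeness, in a form that does not require a clique.
It uses the multihomogeneous B\'ezout theorem~\cite{MS}, which reads as follows.
Split the unknowns of a square polynomial system into groups of sizes $r_v$, and let equation $i$ have degree at most $a_{iv}$ in group $v$.
Then the number of isolated solutions is at most the coefficient of $\prod_v y_v^{r_v}$ in $\prod_i\sum_v a_{iv}y_v$.

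\begin{theorem}[\cite{BES}]\label{thm:bez}
Choose distinct vertices $v_1,\dots,v_d$ of $G$.
Put $f(v_i)=i-1$, and $f(v)=d$ for all other vertices.
Then $c(G)\le 2^{|V|-d}\,N(G,f)$.
\end{theorem}

\begin{proof}
Let $X_0\subset\dots\subset X_d=X$ be the coordinate subspaces $\CC^i$, or the coordinate subspheres $S^i$.
Call an embedding \emph{pinned} if $x_v\in X_{f(v)}$ for all $v$.

The tuples of all pairwise squared distances of $|V|$ points of $X$ are dense in an irreducible variety, defined over $\mathbb{Q}$, of dimension $d|V|-\binom{d+1}{2}=|E|$.
An embedding with algebraically independent $\ell_{uv}$ thus gives a generic point of this variety.
So no Gram determinant vanishes when we apply the Gram--Schmidt process to $x_{v_2}-x_{v_1},\dots,x_{v_d}-x_{v_1}$ in $\CC^d$, or to $x_{v_1},\dots,x_{v_d}$ on $S^d$.
The choices of sign in this process show that each embedding has exactly $2^{d-1}$ pinned positions in $\CC^d$, and $2^d$ on $S^d$.

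Give each vertex $v$ a group of $f(v)+1$ unknowns.
On the sphere these are the coordinates of $x_v\in S^{f(v)}$, and the pinned embeddings are the solutions of
\[
\langle x_v,x_v\rangle=1\quad(v\in V),\qquad 2-2\langle x_u,x_v\rangle=\ell_{uv}\quad(uv\in E).
\]
In $\CC^d$ they are the coordinates of $x_v\in\CC^{f(v)}$ and one more unknown $s_v$, and the system is
\[
\langle x_v,x_v\rangle=s_v\quad(v\in V),\qquad s_u+s_v-2\langle x_u,x_v\rangle=\ell_{uv}\quad(uv\in E).
\]
Both systems are square and have finitely many solutions.
In the B\'ezout product, an edge contributes $y_u+y_v$ and a vertex contributes $2y_v$, except that in $\CC^d$ the linear equation $s_{v_1}=0$ contributes $y_{v_1}$.
Hence there are at most $2^{|V|}N(G,f)$ pinned embeddings on $S^d$, and at most $2^{|V|-1}N(G,f)$ in $\CC^d$.
Divide by $2^d$ and $2^{d-1}$, respectively.
\end{proof}

\section{Bounding the number of embeddings in every dimension}\label{sec:main}

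We first express the constants of~\cite{BEV} through a single parameter.
We then bound the number of orientations of any connected simple graph, and apply this to rigid graphs.

\subsection{The constants and the cost of a vertex}

Define
\begin{equation}\label{eq:const}
\lambda=\max_{p\ge d}\left(\frac12\binom pd^{2}\right)^{1/(2p-3)},\qquad
\alpha_d=\sqrt2\,\lambda^{d-3/2},\qquad \beta_d=\frac1\lambda .
\end{equation}
The terms tend to $1$ as $p\to\infty$ and exceed $1$ at $p=2d$, so the maximum exists.
Since $\binom pd\le2^{p-1}$, we have $1<\lambda\le2$.
Substitution gives
\[
\alpha_d=\max_{p\ge d}\left(2^{p-d}\binom pd^{2d-3}\right)^{1/(2p-3)},
\]
with the same maximizing $p$.
Thus $\alpha_d$ and $\beta_d$ are exactly the constants of \cite[Theorem~4]{BEV}.

\begin{lemma}\label{lem:binom}
If $p\ge3$ and $0\le j\le d$, then $\binom pj^2\le2\lambda^{2p-3}$.
\end{lemma}

\begin{proof}
For $p\ge2d$ we have $\binom pj\le\binom pd$, and \eqref{eq:const} applies.
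Otherwise $p=2t$ or $p=2t-1$, with $2\le t\le d$.
Define $g_t>0$ by
\[
g_t^{\,4t-3}=\frac12\binom{2t}{t}^2=18\prod_{i=3}^t\Bigl(4-\frac2i\Bigr)^2 .
\]
Then $g_t$ is the geometric mean of the first $4t-3$ terms of the following sequence: five copies of $18^{1/5}$, then four copies of $\sqrt{4-2/i}$ for each $i=3,4,\dots$.
This sequence is nondecreasing, as $18^{1/5}<1.8<\sqrt{10/3}$.
Hence $g_t\le g_d\le\lambda$, which settles $p=2t$.
For $p=2t-1$ we get
$\binom pj^2\le\frac14\binom{2t}{t}^2\le\frac12\lambda^{2p-1}\le2\lambda^{2p-3}$.
\end{proof}

\subsection{Bounding the number of orientations}

The following induction takes the place of the whole elimination process.

\begin{theorem}\label{thm:orient}
Let $H$ be a connected simple graph with $n$ vertices and $m$ edges, and let $f\le d$ at every vertex. Then
\[
N(H,f)^2\;\le\;R(H):=2^{\,n-1}\,\lambda^{\,2m-3(n-1)}.
\]
\end{theorem}

\begin{proof}
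We use induction on $n$, and may assume that an $f$-orientation exists.

\emph{Case 1: $H$ has a cut-vertex $v$.}
Write $H=H_1\cup H_2$, where $H_1,H_2$ are smaller connected graphs that share only $v$.
In an $f$-orientation, the outdegrees within $H_i$ sum to $|E(H_i)|$ and are prescribed at all vertices except $v$.
So the outdegree of $v$ within $H_i$ is the same in all $f$-orientations, and it is at most $d$.
Thus $N(H,f)\le N(H_1,f_1)\,N(H_2,f_2)$ for some $f_1,f_2\le d$.
Since $m$ and $n-1$ are both additive, $R(H)=R(H_1)R(H_2)$, and the claim follows.

\emph{Case 2: $H$ has no cut-vertex, and some vertex $v$ has degree $p\ge3$.}
There are $\binom p{f(v)}$ ways to orient the edges at $v$.
Each leaves prescribed outdegrees, all at most $d$, on the connected graph $H-v$.
By induction and Lemma~\ref{lem:binom},
\[
N(H,f)^2\le\binom p{f(v)}^2R(H-v)\le2\lambda^{2p-3}R(H-v)=R(H).
\]

\emph{Case 3: $H$ has no cut-vertex, and all degrees are at most $2$.}
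Then $H$ is a vertex, an edge, or a cycle of length $n\ge3$.
For a vertex or an edge, $N(H,f)=1$, while $R(H)$ equals $1$ or $2/\lambda\ge1$.
In a cycle, the direction of one edge forces all the others, so $N(H,f)^2\le4\le4(2/\lambda)^{n-3}=R(H)$.
\end{proof}

\begin{cor}\label{cor:orient}
Under the same hypotheses, $N(H,f)\le\alpha_d^{\,n}\beta_d^{\,k-1}$, where $k=dn-m$.
\end{cor}

\begin{proof}
The square of the right-hand side is $2^n\lambda^{2m-3n+2}=(2/\lambda)R(H)\ge R(H)$.
\end{proof}

This is the pseudograph bound of \cite[Theorems~2 and~4]{BEV}.
Indeed, a vertex with $h$ hanging edges there is a vertex with $f=d-h$ here, and $k$ is the total number of hanging edges whenever an orientation exists.

\subsection{The upper bound on the embedding number}

\begin{theorem}[\cite{BEV}]\label{thm:main}
Let $G=(V,E)$ be minimally rigid in $\CC^d$ or $S^d$, where $d\ge2$. Then
\begin{equation}\label{eq:all}
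c(G)\le2^{-d}\,\beta_d^{\binom{d+1}{2}-1}\,(2\alpha_d)^{|V|}=O\bigl((2\alpha_d)^{|V|}\bigr).
\end{equation}
If $G$ contains a $K_d$ and $|V|\ge d+3$, or if $d=2$ and $|V|\ge4$, then
\begin{equation}\label{eq:clique}
c(G)\le\beta_d^{\,3d-4}\,(2\alpha_d)^{|V|-d}.
\end{equation}
For Laman graphs, and for Geiringer graphs with a triangle, the bound \eqref{eq:clique} equals, respectively,
\[
18^{-2/5}\bigl(4\,(3/4)^{1/5}\bigr)^{|V|-2}
\qquad\text{and}\qquad
200^{-5/9}\bigl(8\,(5/8)^{1/3}\bigr)^{|V|-3}.
\]
\end{theorem}

\begin{proof}
For \eqref{eq:all}, combine Theorem~\ref{thm:bez} with Corollary~\ref{cor:orient} for $H=G$, where $k=\binom{d+1}{2}$.

For \eqref{eq:clique}, let $v_1,\dots,v_d$ in Theorem~\ref{thm:bez} form a clique.
Their outdegrees sum to $\binom d2$, which the edges of the clique use up.
So every other edge that meets the clique points into it, and within the clique $v_j$ points to $v_i$ whenever $j>i$.
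It remains to orient the components $H_i$ of $G-\{v_1,\dots,v_d\}$, with prescribed outdegrees at most $d$.
Let $H_i$ have $n_i$ vertices and $m_i$ edges, and put $k_i=dn_i-m_i$.
Theorem~\ref{thm:bez} and Corollary~\ref{cor:orient} give
\[
c(G)\le(2\alpha_d)^{|V|-d}\,\beta_d^{\,\sum_i(k_i-1)} .
\]
Since $\beta_d<1$, it suffices to show that $\sum_i(k_i-1)\ge3d-4$.
\begin{itemize}
\item If $n_i\le2$, then $k_i-1=(d-1)n_i>0$.
\item If $3\le n_i\le d$, then $k_i\ge dn_i-\binom{n_i}{2}=d+(d-1)+\dots+(d-n_i+1)\ge3d-3$.
\item If $n_i>d$, then $k_i\ge\binom{d+1}{2}\ge3d-3$ by Maxwell's condition.
\end{itemize}
So one component with at least three vertices is enough.
If there is none, the sum is $(d-1)(|V|-d)$, which is at least $3d-4$ by the hypothesis on $|V|$.

Finally, we evaluate \eqref{eq:const} for $d=2,3$.
The ratio $\binom{p+1}{d}/\binom pd=\frac{p+1}{p+1-d}$ is at least $2$ for $d\le p<2d$, and at most $7/4$ for $p\ge2d$.
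Both $g_2=18^{1/5}$ and $g_3=200^{1/9}$ lie between $7/4$ and $2$.
Hence $\frac12\binom pd^2/g_d^{\,2p-3}$ is largest at $p=2d$, where it equals $1$.
So $\lambda=g_d$, which gives $\alpha_2=24^{1/5}$, $\alpha_3=40^{1/3}$ and the displayed formulas.
\end{proof}

\begin{remark}\label{rem:statement}
The general formula in \cite[Theorem~5]{BEV} is printed with the exponent $3d-2$.
The derivation there gives $3d-4$, and so do the explicit formulas there for $d=2,3$, which agree with ours.
The printed exponent cannot hold in general: for $d=3$, a triangle with three more vertices, each joined to the whole triangle, has $8$ embeddings, whereas $\beta_3^7(2\alpha_3)^3<5.2$.

Our hypothesis on $|V|$ excludes only $K_{d+1}$ and, for $d\ge3$, $K_{d+2}$ minus an edge.
These graphs have $2$ and $4$ embeddings, and \eqref{eq:clique} is false for them.
\end{remark}

\section{A smaller basis for Geiringer graphs and higher dimensions}\label{sec:higher}

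For $d\ge3$, the asymptotic part of Theorem~\ref{thm:main} has a second proof, which uses no induction and gives more.
The method is Hal\'asz's Fourier argument~\cite{Halasz}, in the sharp form of Ferber, Jain and Zhao~\cite{FJZ}; for even $d$, the orientation estimate below is a special case of their inequality.
Isaev, McKay and Zhang~\cite{IMZ} bound Eulerian orientations through the same integral.
Put
\[
M_d=\frac1{2\pi}\int_0^{2\pi}|1+e^{i\theta}|^d\,d\theta=\frac{\Gamma(d+1)}{\Gamma(d/2+1)^2}.
\]

\begin{theorem}\label{thm:holder}
Every minimally rigid graph in $\CC^d$ or $S^d$ satisfies
\[
c(G)\le2^{|V|-d}M_d^{|E|/d}=O\bigl((2M_d)^{|V|}\bigr).
\]
\end{theorem}

\begin{proof}
Every subgraph of $G$ with $s\ge1$ vertices has at most $d(s-1)$ edges, by Maxwell's condition if $s\ge d$ and by simplicity otherwise.
By the theorem of Nash-Williams~\cite{NW}, the edges of a graph with this property can be partitioned into $d$ forests $F_1,\dots,F_d$.
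Let the $y_v$ be independent and uniform on the unit circle.
Along the edges of a forest, the ratios $y_u/y_v$ are again independent and uniform.
A coefficient of a polynomial is at most its mean modulus on the torus, so H\"older's inequality gives
\[
N(G,f)\le\mathbb{E}\prod_{uv\in E}|y_u+y_v|
\le\prod_{i=1}^d\Bigl(\mathbb{E}\prod_{uv\in F_i}|1+y_u/y_v|^d\Bigr)^{1/d}=M_d^{|E|/d}.
\]
Now apply Theorem~\ref{thm:bez}.
\end{proof}

To compare the bases, let $b_d=\bigl(\frac12\binom{2d}{d}\bigr)^{1/2}$.
Then $\alpha_d\ge b_d$, because $\alpha_d^4=4\lambda^{4d-6}\ge\frac12\lambda^{4d-3}\ge b_d^4$.
Also $M_5=512/(15\pi)<b_5$, $M_6=20<b_6$, and
\[
\frac{M_{d+2}}{M_d}=4\,\frac{d+1}{d+2}<4\sqrt{\frac{2d+1}{2d+2}\cdot\frac{2d+3}{2d+4}}=\frac{b_{d+2}}{b_d}.
\]
Hence $M_d<b_d\le\alpha_d$ for all $d\ge5$.
Table~\ref{tab:bounds} shows that $M_d<\alpha_d$ for $d=3,4$ as well.
In particular, for $d\ge3$ even the bound with the printed exponent $3d-2$ holds once $|V|$ is large.

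The basis $2b_d$ is that of~\cite{BES} divided by $\sqrt2$, which is the gain established in~\cite{BEV} as $d\to\infty$.
By Stirling's formula, Theorem~\ref{thm:holder} gains a further factor of order $d^{-1/4}$.

\section{Conclusions and future work}\label{sec:conc}

The bounds of~\cite{BEV} follow from a three-case induction, once the estimate is made multiplicative at cut-vertices.
For $d\ge3$, a partition into forests gives a smaller basis, which is also below that of~\cite{BET} when $d\ge5$.

Neither argument reaches the basis of~\cite{BET} for $d\le4$, and it would be good to have an equally short proof that does.
Both arguments count orientations using little more than edge counts.
One may therefore ask how much finer properties of rigid graphs can lower the bounds.

\begin{thebibliography}{99}

\bibitem{BES}
E.~Bartzos, I.~Z. Emiris, J.~Schicho.
On the multihomogeneous B\'ezout bound on the number of embeddings of minimally rigid graphs.
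\emph{Appl. Algebra Engrg. Comm. Comput.} 31 (2020). arXiv:2005.14485.

\bibitem{BET}
E.~Bartzos, I.~Z. Emiris, C.~Tzamos.
An asymptotic upper bound for graph embeddings.
\emph{Discrete Appl. Math.} 327 (2023).

\bibitem{BEV}
E.~Bartzos, I.~Z. Emiris, R.~Vidunas.
New upper bounds for the number of embeddings of minimally rigid graphs.
\emph{Discrete Comput. Geom.} 68 (2022).
Statements and numbering refer to arXiv:2010.10578 (October 2020).

\bibitem{BS}
E.~Bartzos, M.~Samaris.
Computing and bounding the number of Eulerian orientations for certain classes of $4$-regular graphs.
arXiv:2609.06701 (2026).

\bibitem{Borcea}
C.~Borcea, I.~Streinu.
The number of embeddings of minimally rigid graphs.
\emph{Discrete Comput. Geom.} 31 (2004), 287--303.

\bibitem{Felsner}
S.~Felsner, F.~Zickfeld.
On the number of planar orientations with prescribed degrees.
\emph{Electron. J. Combin.} 15 (2008). arXiv:math/0701771.

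\bibitem{FJZ}
A.~Ferber, V.~Jain, Y.~Zhao.
On the number of Hadamard matrices via anti-concentration.
\emph{Combin. Probab. Comput.} 31 (2022). arXiv:1808.07222.

\bibitem{Halasz}
G.~Hal\'asz.
Estimates for the concentration function of combinatorial number theory and probability.
\emph{Period. Math. Hungar.} 8 (1977), 197--211.

\bibitem{IMZ}
M.~Isaev, B.~D. McKay, R.-R. Zhang.
Correlation between residual entropy and spanning tree entropy of ice-type models on graphs.
arXiv:2409.04989 (2024).

\bibitem{LV}
M.~Las Vergnas.
An upper bound for the number of Eulerian orientations of a regular graph.
\emph{Combinatorica} 10 (1990), 61--65.

\bibitem{Maxwell}
J.~C. Maxwell.
On the calculation of the equilibrium and stiffness of frames.
\emph{Philos. Mag.} 27 (1864), 294--299.

\bibitem{MS}
A.~Morgan, A.~Sommese.
A homotopy for solving general polynomial systems that respects $m$-homogeneous structures.
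\emph{Appl. Math. Comput.} 24 (1987), 101--113.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams.
Decomposition of finite graphs into forests.
\emph{J. London Math. Soc.} 39 (1964), 12.

\bibitem{Schrijver}
A.~Schrijver.
Bounds on the number of Eulerian orientations.
\emph{Combinatorica} 3 (1983), 375--380.

\end{thebibliography}

\end{document}
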